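# Second-order estimates for $p$-harmonic functions under Ricci lower bounds, beyond the Cordes threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Zhang and Zhou proved a $W^{1,2}$ estimate for $|\nabla\ln w|^{(p-\gamma)/2}\nabla\ln w$, where $w>0$ is weighted $p$-harmonic, $\mathrm{Ric}_h^N\ge-\kappa$ and $\gamma<3+\frac{p-1}{N-1}$. Under the same hypotheses we pass this threshold for all $p>1$ and $N>2$, and we remove the exponential factor from the estimate. On three-manifolds we prove the Hessian estimate for every $p$, assuming only lower bounds on Ricci curvature and volume. In every dimension, we show that the range of local regularity tends to the optimal range $\gamma<p+2$ as $p\to2$.

## 1. Results

Let $(M^n,g,\mu=e^{-h}\mathrm{vol})$, $n\ge2$, be a smooth complete weighted manifold with

$$\mathrm{Ric}_h^N=\mathrm{Ric}+\nabla^2h-\frac{dh\otimes dh}{N-n}\ge-\kappa,\qquad n\le N<\infty,\quad\kappa\ge0. \tag{1}$$

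If $N=n$, then $h$ is constant. Integrals, $\operatorname{div}$ and $\Delta$ refer to $\mu$, and $[\varphi]_B$ is the average of $\varphi$ over $B$. For $1<p<\infty$, a function is *$p$-harmonic* if it is a weak solution of $\operatorname{div}(|\nabla w|^{p-2}\nabla w)=0$. For a positive $p$-harmonic $w$ on a domain $\Omega$, put

$$V_\gamma=|\nabla\ln w|^{\frac{p-\gamma}2}\nabla\ln w .$$

### Previous results

Liu, Zhang and Zhou [LZZ] proved that if $\gamma<3+\frac{p-1}{N-1}$, then $V_\gamma\in W^{1,2}_{\rm loc}$ and

$$\big[|\nabla V_\gamma|^2\big]_{B_r}\le C\Big(\frac{1+\sqrt\kappa r}{r}\Big)^{p-\gamma+4}e^{\sqrt\kappa r}\qquad(B_{4r}\Subset\Omega). \tag{2}$$

The case $\gamma=p$ bounds $\nabla^2\ln w$ in the Cordes range $p<3+\frac2{N-2}$. In $\mathbb R^n$ these ranges come from Manfredi–Weitsman [MW], Dong–Peng–Zhang–Zhou [DPZZ] and Sarsa [Sa]. Benatti and Violo [BV] treat RCD spaces under restrictions of the same type. To my knowledge, no larger range is known under (1).

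The threshold was recently passed in Euclidean space. Kim [K1] obtained an explicit positive gain for $n\ge3$ and $p>2$. In $\mathbb R^3$, a manuscript of Jin, reported in [K1, K2], reaches $\gamma=p+1$ for $p\ge5$, and Kim [K2] reaches some $\gamma>p+1$ for $p>2$. The proof in [K1] uses a uniform Hölder estimate for the gradient. No such estimate holds under a Ricci lower bound [DN].

The range can never exceed $\gamma<p+2$. Indeed, at an isolated critical point of a planar solution (see [IM]), $\nabla w/|\nabla w|$ has nonzero winding number and is not in $W^{1,2}$.

### New results

**Theorem 1.** *Let $N>2$ and $1<p<\infty$. There is $\sigma=\sigma(N,p)>0$, bounded away from zero on compact intervals of $p$, with the following property. If (1) holds and*

$$\gamma<3+\frac{p-1}{N-1}+\sigma,$$

*then $V_\gamma\in W^{1,2}_{\rm loc}(\Omega)$ and*

$$\big[|\nabla V_\gamma|^2\big]_{B_r}\le C(N,p,\gamma)\Big(\frac{1+\sqrt\kappa r}{r}\Big)^{p-\gamma+4}\qquad(B_{2r}\Subset\Omega). \tag{3}$$

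*In particular, there is $\delta_N>0$ such that (3) bounds $\nabla^2\ln w$ for $1<p<3+\frac2{N-2}+\delta_N$.*

For $N=2$ the proof gives (3) for all $\gamma<p+2$. The dependence on $r$ and $\kappa$ is optimal. This follows from scaling in $\mathbb R^n$ and from exponentials of Busemann functions in hyperbolic space.

**Theorem 2.** *Let $n=N=3$, $1<p<\infty$ and $\gamma\le p+1$. Then $V_\gamma\in W^{1,2}_{\rm loc}(\Omega)$. Put $\varrho=r/(1+\sqrt\kappa r)$, and suppose $\mathrm{vol}\,B_\varrho(x)\ge v\varrho^3$ for all $x\in B_r$. Then (3) holds with constant $C(p,\gamma)/v$.*

*In particular, on every complete three-manifold with $\mathrm{Ric}\ge0$ and for every $p>1$,*

$$\int_{B_r}|\nabla^2\ln w|^2\,d\mathrm{vol}\le \frac{C(p)}r\qquad(B_{2r}\Subset\Omega).$$

**Theorem 3.** *There are numbers $s_*(n,p)\ge0$ such that, on every smooth weighted $n$-manifold, $V_\gamma\in W^{1,2}_{\rm loc}$ whenever $\gamma<p+2-s_*(n,p)$, and:*

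*(a) $s_*(n,2)=0$ and $s_*(n,p)\to0$ as $p\to2$;*

*(b) $s_*(n,p)/p\to0$ as $p\to\infty$.*

The corresponding loss in [LZZ] is $(p-1)\frac{N-2}{N-1}$. Theorem 3 appears to be new even in $\mathbb R^n$. Part (b) uses the Liouville theorem of the preprint [MWZ], stated in Section 5. Nothing else depends on that preprint, and no proof depends on [K1, K2].

The gain $\sigma$ is not optimized, and Theorem 3 asserts no uniformity over manifolds. The full range $\gamma<p+2$ for general $n$ and $p$ is not settled here.

**Sources of the ideas.** The plan of controlling the normal derivative of $|\nabla w|$ by its tangential derivative, through a Riccati inequality, is Kim's [K1]. The main new step is a weak form of this inequality, Lemma 6, which needs no modulus of continuity. Its proof uses Boccardo–Murat truncation [BM] and a commutator in the spirit of DiPerna–Lions and Ambrosio–Trevisan [AT]. We combine it with a good-$\lambda$ argument as in [CP]. The use of Gauss–Bonnet on level sets follows Stern [St] and Jin. We replace Jin's use of Fenchel's inequality by a count of components, based on Landis's growth argument and related to coarse nodal counting [B+].

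## 2. Preliminaries

In Sections 2–4, constants depend only on $N$, $p$ and the indicated parameters. They are locally uniform in $p$ and in the exponents $s,k$ within their stated ranges.

### 2.1. Standard facts

**(F1)** When $\kappa\le1$, balls of bounded radius satisfy the Bishop–Gromov inequality and the Poincaré inequality $[|\varphi-[\varphi]_{B_r}|]_{B_r}\le Cr[|\nabla\varphi|]_{B_r}$. The uncentred maximal operator $\mathcal M$ over balls of radius at most $2$ is of weak type $(1,1)$ and bounded on $L^2$.

Moser iteration applies. If $z\ge0$ is locally Lipschitz, $A$ is measurable and uniformly elliptic, and $\operatorname{div}(A\nabla z)\ge-Cr^{-2}z$, then $\sup_{B_r}z^\theta\le C_\theta[z^\theta]_{B_{2r}}$ for every $\theta>0$. The same bound holds for nonnegative $p$-subsolutions. See [Vi, SC, BB].

**(F2)** $p$-harmonic functions are $C^{1,\alpha}_{\rm loc}$ and smooth off their critical set. In charts with controlled coefficients, the interior estimates are locally uniform in $p$ [Di, To].

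**(F3)** If $w>0$ is $p$-harmonic on $B_{2r}$, then $|\nabla\ln w|\le C(1+\sqrt\kappa r)/r$ on $B_r$ [WZ, DD].

**(F4)** Let $\kappa\le1$ and $R_\varepsilon=(1-\varepsilon\Delta)^{-1}$. This operator is self-adjoint, preserves positivity and contracts every $L^a$, $1\le a\le\infty$. For $\varepsilon\le1$,

$$\begin{gathered}\|R_\varepsilon z-z\|_2\le\sqrt\varepsilon\|\nabla z\|_2,\qquad \|\nabla R_\varepsilon z\|_2\le\|\nabla z\|_2,\\ \|\nabla R_\varepsilon z\|_\infty\le C\varepsilon^{-1/2}\|z\|_\infty,\qquad\|\nabla^2R_\varepsilon z\|_2^2\le\|\Delta R_\varepsilon z\|_2^2+\|\nabla R_\varepsilon z\|_2^2 .\end{gathered}\tag{4}$$

Moreover,

$$\int_0^\infty\|\nabla R_\varepsilon z\|_2^2\,d\varepsilon\le\|z\|_2^2,\qquad\int_0^\infty\|\Delta R_\varepsilon z\|_2^2\,d\varepsilon\le\|\nabla z\|_2^2. \tag{5}$$

The $L^\infty$ bound follows from $|\nabla e^{t\Delta}z|^2\le(\frac1{2t}+\kappa)\|z\|_\infty^2$ [BGL, §4.7]. The Hessian bound is the integrated Bochner formula. The other inequalities follow from the spectral theorem.

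### 2.2. The Bochner identity

Let $u$ be $p$-harmonic on $\Omega$. Put

$$F=|\nabla u|,\qquad J=F^{p-2}\nabla u,\qquad b=\frac{p-1}{N-1},\qquad m=(N-2)b .$$

We write $s=p+2-\gamma$, so that the range of [LZZ] is $s>m$.

On $\{F>0\}$ let $f=\ln F$, $\nu=\nabla u/F$ and $A=I+(p-2)\nu\otimes\nu$. Let $\nabla^T$ denote the part of the gradient orthogonal to $\nu$, and let $\mathrm{II}$ be the second fundamental form of the level sets. Define

$$e_s=F^{s-2}|\nabla^2u|^2=F^s\big(|\mathrm{II}|^2+2|\nabla^Tf|^2+f_\nu^2\big).$$

On $\{F=0\}$ set $e_s=0$ and $A=I$.

Since $\operatorname{div}J=0$, we have $H:=\operatorname{div}\nu=\operatorname{tr}\mathrm{II}-h_\nu=-(p-1)f_\nu$. Also $\nabla_\nu\nu=\nabla^Tf$, so $A\nabla f=\nabla_\nu\nu-H\nu$. Commuting derivatives gives

$$\operatorname{div}(A\nabla f)=S:=|\mathrm{II}|^2-H^2+(\mathrm{Ric}+\nabla^2h)(\nu,\nu). \tag{6}$$

By (1) and the inequality $|\mathrm{II}|^2+h_\nu^2/(N-n)\ge H^2/(N-1)$,

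$$S\ge|\mathrm{II}|^2-H^2-\kappa,\qquad S\ge-m(p-1)f_\nu^2-\kappa. \tag{7}$$

Therefore

$$\begin{aligned}\operatorname{div}(F^sA\nabla f)&=F^s(S+sA\nabla f\cdot\nabla f)\\&\ge F^s\big(s|\nabla^Tf|^2+(s-m)(p-1)f_\nu^2-\kappa\big).\end{aligned}\tag{8}$$

Let $\psi\ge0$ be Lipschitz with compact support, and let $t>0$. Test the identity in (8) with $\chi(F)\psi$, where the nondecreasing Lipschitz functions $\chi\ge0$ increase to $1_{(t,\infty)}$. The term containing $\chi'$ has a favourable sign, so

$$\int_{F>t}F^s(S+sA\nabla f\cdot\nabla f)\psi\le C\int_{F>t}F^s|\nabla f||\nabla\psi|. \tag{9}$$

With $\psi=\phi^2$, the first bound in (7) gives, for every $s>0$,

$$\int_{F>t}e_s\phi^2\le C\int_{F>t}F^s\big(|\nabla f|^2\phi^2+|\nabla\phi|^2+\kappa\phi^2\big). \tag{10}$$

For $s>m$, (8)–(10) give the known estimate

$$\int e_s\phi^2\le C\int F^s(|\nabla\phi|^2+\kappa\phi^2). \tag{11}$$

Suppose a continuous vector field $V$ is smooth off its zero set and $1_{V\ne0}\nabla V\in L^2_{\rm loc}$. Then $V\in W^{1,2}_{\rm loc}$, as one sees by approximating it with $(1-\eta/|V|)_+V$. Since $2(p-1)>m$, estimate (11) therefore bounds $J$ in $W^{1,2}_{\rm loc}$.

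Finally, (8) with $s=m$ says that

$$\operatorname{div}\big(|J|A\nabla F^{-b}\big)\le b\kappa F^m\quad\text{on }\{F>0\}. \tag{12}$$

### 2.3. Two elementary lemmas

Consider the estimate

$$\int_{B_r}e_s\le Cr^{-2}\mu(B_r)\sup_{B_{2r}}F^s\qquad(\kappa r^2\le1,\ B_{2r}\Subset\Omega). \tag{$E_s$}$$

It holds for $s>m$ by (11), and it implies $(E_{s'})$ for all $s'>s$.

**Lemma 4.** *If $s>0$, then $(E_s)$ implies $V_\gamma\in W^{1,2}_{\rm loc}$ and (3), with $\gamma=p+2-s$.*

*Proof.* Take $u=w$. Off the critical set,

$$|\nabla V_\gamma|^2\le C\big(w^{-s}e_s+|\nabla\ln w|^{s+2}\big). \tag{13}$$

This gives the Sobolev membership.

Let $\varrho=r/(1+\sqrt\kappa r)$ and $x\in B_r$, and normalize $w(x)=1$. By (F3), $w$ is comparable to $1$ and $F\le C/\varrho$ on $B_{\varrho/2}(x)$. Hence $[|\nabla V_\gamma|^2]_{B_{\varrho/4}(x)}\le C\varrho^{-s-2}$.

Choose a maximal $\varrho/4$-separated set $\{x_i\}$ in $B_r$. Each of the disjoint sets $B_{\varrho/8}(x_i)\cap B_r$ contains a ball of radius $\varrho/16$, found by moving from $x_i$ towards the centre. By doubling, $\sum_i\mu(B_{\varrho/4}(x_i))\le C\mu(B_r)$. Summing over $i$ proves (3). ∎

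For $k,t>0$ put $G=\max(F,t)^k$. This function is locally Lipschitz. No constant in Sections 2–4 depends on $t$.

**Lemma 5.** *If $\kappa r^2\le1$, $B_{2r}\Subset\Omega$ and $c\ge0$, then*

$$\sup_{B_r}(G-c)_+\le C[(G-c)_+]_{B_{2r}}+C\kappa r^2c .$$

*Proof.* Let $j=1+m/k$ and $v=F^{kj}$. By (8), $\operatorname{div}(A\nabla v)\ge-kj\kappa v$ on $\{F>0\}$. With $c'=(1-\kappa r^2)c$, put

$$z=\big((G-c)_++\kappa r^2c\big)^j=\big(\max(v^{1/j},t^k,c)-c'\big)^j .$$

This is a convex nondecreasing function of $v$, and it is constant for small $v$. Where it is nonconstant we have $G>c$, and so

$$\kappa v\frac{dz}{dv}=\kappa G(G-c')^{j-1}\le r^{-2}z.$$

Hence $\operatorname{div}(A\nabla z)\ge-kjr^{-2}z$ weakly on $B_{2r}$. Apply (F1) with $\theta=1/j$. ∎

## 3. A weak Riccati lemma

If $\nabla^TF=0$ and $\kappa=0$, then (12) says that $F^{-b}$ is concave along the gradient lines of $u$. A nonnegative concave function on an interval satisfies $|q'|\le Cq$ in the interior. The next lemma shows that this conclusion is stable.

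**Lemma 6.** *Assume $\kappa\le1$, $\mu(B_1)=1$, $B_8\Subset\Omega$ and $F\le1$ on $B_8$. Let $L\ge1$. Let $q$ be Lipschitz on $B_8$, with $0\le q\le L$ and $\nabla q=0$ a.e. on $\{|J|<1/L\}$. Suppose*

$$\operatorname{div}(|J|A\nabla q)\le\delta\ \text{ weakly},\qquad\int_{B_8}|\nabla^Tq|\le\delta. \tag{14}$$

*Then*

$$\int_{B_2}(|\nabla q|-2q)_+=o(1)\qquad(\delta\to0),$$

*at a rate depending only on $N,p,L$.*

*Proof.* In this proof constants may depend on $L$. Let $\zeta_i$ be the radial $1$-Lipschitz cutoff equal to $1$ on $B_i$ and to $0$ outside $B_{i+1}$. Put

$$\alpha=\max(|J|,1/L),\qquad\mathcal A=\alpha I+(p-2)\frac{J\otimes J}\alpha,\qquad\ell=\frac{J\cdot\nabla q}\alpha .$$

The matrix $\mathcal A$ is uniformly elliptic. Where $\nabla q\ne0$ we have $\alpha=|J|$ and $\ell=q_\nu$. Thus

$$\mathcal A\nabla q=|J|A\nabla q=(p-1)\ell J+|J|\nabla^Tq,\qquad J\cdot\nabla q=|J|\ell. \tag{15}$$

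Testing (14) with $\zeta_7^2(L-q)$, and using (11), gives

$$\|\nabla q\|_{L^2(B_7)}+\|\nabla J\|_{L^2(B_7)}\le C .$$

**Step 1: strong approximation of $\ell$.** By (5), there is $\tau\in[\delta^{1/4},\delta^{1/8}]$ such that $\tilde q=R_\tau(\zeta_6q)$ satisfies

$$\tau\|\Delta\tilde q\|_2^2\le C/|\ln\delta| .$$

On $B_6$ we have $q-\tilde q=-\tau\Delta\tilde q$. Let $\beta=\tau^{1/4}$, and let $T$ be the truncation of $q-\tilde q$ to $[-\beta,\beta]$. Testing (14) with $\zeta_5(\beta-T)$ gives

$$\int\zeta_5\,\mathcal A\nabla q\cdot\nabla T\le C\beta .$$

Since $\operatorname{div}J=0$,

$$\operatorname{div}(\mathcal A\nabla\tilde q)=\alpha\Delta\tilde q+\nabla\alpha\cdot\nabla\tilde q+(p-2)J\cdot\nabla\Big(\frac{J\cdot\nabla\tilde q}\alpha\Big).$$

Integration by parts and (4) then give

$$\begin{aligned}\Big|\int\zeta_5\,\mathcal A\nabla\tilde q\cdot\nabla T\Big|&\le C\int_{B_6}|T|\big(|\Delta\tilde q|+|\nabla^2\tilde q|+(1+|\nabla J|)|\nabla\tilde q|\big)\\&\le C\tau\|\Delta\tilde q\|_2(1+\|\Delta\tilde q\|_2)+C\beta=o(1).\end{aligned}$$

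Subtracting the two integrals and using ellipticity, we get $\int_{B_5}|\nabla T|^2=o(1)$. The set $B_5\cap\{|q-\tilde q|\ge\beta\}$ has measure at most $C\tau/\beta^2=o(1)$, and both gradients are bounded in $L^2$. Hence

$$\|\nabla q-\nabla\tilde q\|_{L^1(B_5)}=o(1).$$

Put $\tilde\ell=\zeta_4J\cdot\nabla\tilde q/\alpha$. Then $\|\tilde\ell-\zeta_4\ell\|_1=o(1)$, and (4) gives $\|\nabla\tilde\ell\|_2\le C\tau^{-1/2}$.

By (5), we can choose $\varepsilon\in[\delta,\delta^{1/2}]$ such that $y=R_\varepsilon(\zeta_4\ell)$ satisfies

$$\varepsilon\|\nabla y\|_2^2\le C/|\ln\delta|. \tag{16}$$

Since $\varepsilon/\tau\le\delta^{1/4}$, the $L^1$ contraction property and (4) give

$$\|y-\ell\|_{L^1(B_4)}\le2\|\tilde\ell-\zeta_4\ell\|_1+C\sqrt{\varepsilon/\tau}=o(1). \tag{17}$$

**Step 2: $y$ almost decreases along $J$.** Let $\psi$ be measurable with $0\le\psi\le\zeta_3$, and put $z=R_\varepsilon\psi$. Then $0\le z\le R_\varepsilon\zeta_3$. By (4),

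$$\|\nabla z\|_\infty\le C\varepsilon^{-1/2},\qquad\|z\|_{L^2(M\setminus B_4)}\le C\sqrt\varepsilon. \tag{18}$$

Let $W=\zeta_4J$. Its divergence is bounded and vanishes on $B_4$. Substitute $\psi=z-\varepsilon\Delta z$ and $\zeta_4\ell=y-\varepsilon\Delta y$, and integrate by parts:

$$\begin{aligned}\int\psi\,W\cdot\nabla y+\int\zeta_4\ell\,W\cdot\nabla z={}&-\int yz\operatorname{div}W\\&+\varepsilon\int\big(\nabla_{\nabla y}W\cdot\nabla z+\nabla_{\nabla z}W\cdot\nabla y-(\operatorname{div}W)\nabla y\cdot\nabla z\big).\end{aligned}$$

This is legitimate because $y$ and $z$ are Lipschitz and lie in $W^{2,2}$. By (16) and (18), the right side is at most $C\sqrt\varepsilon(1+\|\nabla y\|_2)=o(1)$.

Next test (14) with $\zeta_4^2z$. By (15) and (18),

$$-(p-1)\int\zeta_4\ell\,W\cdot\nabla z\le C\big(\delta+\sqrt\varepsilon+\delta/\sqrt\varepsilon\big)=o(1).$$

Thus $\int\psi\,J\cdot\nabla y\le o(1)$, uniformly in $\psi$. Consequently

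$$\int_{B_3}(J\cdot\nabla y)_+=o(1). \tag{19}$$

**Step 3: conclusion.** Put $\Psi_\pm=(\pm\zeta_2y-2q)_+$ and $U_\pm=\{\Psi_\pm>0\}$. Since $q\ge0$, we have $U_\pm\subset B_3$, and $\pm y=|y|$ on $U_\pm$. Using $\operatorname{div}J=0$, then (15), and then (17) and (19), we obtain

$$\begin{aligned}0=\pm\int J\cdot\nabla\Psi_\pm&=\int_{U_\pm}\big(\zeta_2J\cdot\nabla y+yJ\cdot\nabla\zeta_2\mp2|J|\ell\big)\\&\le o(1)-\int_{U_\pm}|J||y| .\end{aligned}$$

Hence $\int_{B_2}|J|(|y|-2q)_+=o(1)$. By (17), we may replace $y$ with $\ell$. Finally, $|J|\ge1/L$ a.e. where $\ell\ne0$, and $|\nabla q|\le|\ell|+|\nabla^Tq|$. ∎

## 4. Proof of Theorem 1

Recall that $G=\max(F,t)^k$.

**Lemma 7.** *For every $K\ge1$ there is $\Lambda=\Lambda(N,p,k,K)\ge1$ such that, for every $\eta>0$, some $\delta\in(0,1)$ has the following property. Suppose $\lambda>0$, $\kappa r^2\le1$, $B_{8r}\Subset\Omega$ and*

$$\lambda r\le[G]_{B_r},\qquad\sup_{B_{8r}}G-[G]_{B_r}\le K\lambda r,\qquad\big[|\nabla^TG|+\sqrt\kappa\,G\big]_{B_{8r}}\le\delta\lambda. \tag{20}$$

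*Then $\mu(B_r\cap\{|\nabla G|>\Lambda\lambda\})\le\eta\,\mu(B_r)$.*

*Proof.* Rescale the metric, the measure, $u$ and $t$ so that $r=1$, $\mu(B_1)=1$ and $\sup_{B_8}G=1$. Then (20) gives

$$\lambda\le1,\qquad 1-[G]_{B_1}\le\min\Big(K\lambda,\frac K{K+1}\Big),\qquad\kappa\le\sqrt\kappa\le C\delta\lambda .$$

For $L\ge1$ to be fixed below, put

$$q=\min\Big(\frac{G^{-b/k}-1}\lambda,\,L\Big).$$

This is the minimum of $(F^{-b}-1)/\lambda$ and a nonnegative constant. By (12), $\operatorname{div}(|J|A\nabla q)\le b\kappa/\lambda\le C\delta$. Where $\nabla q\neq0$ we have $|J|\ge(1+L)^{1-N}$ and $|\nabla^Tq|\le C_L|\nabla^TG|/\lambda$.

Lemma 6 therefore applies with parameters $(1+L)^N$ and $C_L\delta$. For fixed $L$, the function $\xi=1_{B_2}(|\nabla q|-2q)_+$ satisfies $\|\xi\|_1=o(1)$. Hence $U=B_1\cap\{\mathcal M\xi\le1\}$ has measure $1-o(1)$.

Let $\varphi=\ln(1+q)$, so that $|\nabla\varphi|\le2+\xi$ on $B_2$. Apply the Poincaré inequality on $B_2$ and on the balls $B_{2^{-j}}(x)$, $j\ge0$, and sum. This gives

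$$|\varphi(x)-[\varphi]_{B_2}|\le C(N)\qquad(x\in U). \tag{21}$$

By Markov's inequality, $1-G\le(1+\frac1{2K})(1-[G]_{B_1})$ on a subset of $B_1$ of measure at least $1/(2K+1)$. On that subset $G\ge1/(2K+2)$ and $1-G\le(K+1)\lambda$. Thus $q\le K_1$ there, with $K_1$ independent of $L$.

For small $\delta$ this subset meets $U$. Then (21) gives $q\le K_2$ on $U$, with $K_2$ independent of $L$. Fix $L=K_2+1$. Almost everywhere on $U$ we have $q<L$ and $|\nabla q|\le2K_2+1$. Hence

$$|\nabla G|=\frac kb\,G^{1+b/k}\lambda|\nabla q|\le\Lambda\lambda\quad\text{a.e. on }U.$$

Finally take $\delta$ so small that $\mu(B_1\setminus U)\le\eta$. ∎

**Proposition 8.** *Assume $\kappa\le1$, $\mu(B_1)=1$, $B_2\Subset\Omega$ and $G\le1$ on $B_2$. There is $C_*=C_*(N,p,k)$ such that, for $1\le r_1<r_2\le2$,*

$$\int_{B_{r_1}}|\nabla G|^2\le\frac14\int_{B_{r_2}}|\nabla G|^2+C_*\int_{B_{r_2}}|\nabla^TG|^2+\frac{C_*}{(r_2-r_1)^2}.$$

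*Proof.* Put $d=r_2-r_1$, $X=1_{B_{r_2}}|\nabla G|$ and $Y=1_{B_{r_2}}(|\nabla^TG|+\sqrt\kappa\,G)$. We use Lemma 7 with a constant $K=K(N,p,k)$ determined below. For $\lambda>256/d$, let $\mathcal E_\lambda$ be the set of Lebesgue points $x\in B_{r_1}$ of $X$ at which

$$X(x)>\Lambda\lambda,\qquad\mathcal MY(x)\le\delta\lambda .$$

Fix $x\in\mathcal E_\lambda$, and for now centre all balls at $x$. Let $\bar r$ be the largest radius in $(0,d]$ with $[X]_{B_{\bar r}}\ge\lambda$. Let $r$ be the largest radius in $(0,\bar r]$ with $[G]_{B_r}\ge\lambda r$. This radius exists because $G\ge t^k$, and it satisfies $r\le1/\lambda<d/256$.

The first and third conditions in (20) hold. We check the second in two cases.

*Case $16r\le\bar r$.* Lemma 5 with $c=0$ and the maximality of $r$ give $\sup_{B_{8r}}G\le C[G]_{B_{16r}}\le C\lambda r$.

*Case $\bar r<16r$.* Here $16\bar r<d$, so $[X]_{B_{16\bar r}}<\lambda$. Lemma 5 with $c=[G]_{B_{\bar r}}$ and the Poincaré inequality give

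$$\sup_{B_{8\bar r}}G-[G]_{B_{\bar r}}\le C\bar r\big([X]_{B_{16\bar r}}+[Y]_{B_{\bar r}}\big)\le C\lambda r .$$

If $r=\bar r$, this is the required bound. If $r<\bar r$, then $[G]_{B_{\bar r}}<\lambda\bar r$, and again $\sup_{B_{8r}}G\le C\lambda r$.

This fixes $K$, and hence $\Lambda$, independently of $\eta$. By Lemma 7, every $x\in\mathcal E_\lambda$ is the centre of a ball $B_r(x)\subset\{\mathcal MX\ge\lambda\}$ in which $\mathcal E_\lambda$ has density at most $\eta$. The Vitali lemma, applied to the balls $B_{r/5}(x)$, gives

$$\mu(\mathcal E_\lambda)\le C\eta\,\mu\{\mathcal MX\ge\lambda\}.$$

Integrate against $\lambda\,d\lambda$ and use the $L^2$ bound for $\mathcal M$:

$$\int_{B_{r_1}}X^2\le C\Lambda^2\big(d^{-2}+\eta\|X\|_2^2+\delta^{-2}\|Y\|_2^2\big).$$

Choose $\eta$ with $C\Lambda^2\eta\le\frac14$. ∎

**Proof of Theorem 1.** Since $N>2$, we have $m>0$. By Lemma 4, it suffices to prove $(E_s)$ for some $s=m-\sigma\in[m/2,m)$.

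Normalize $r=1$, $\mu(B_1)=1$ and $F\le1$ on $B_2$. Take $k=s/2$ and $t<1$, and put $I(\rho)=\int_{B_\rho}|\nabla G|^2$, which is finite. The constant $C_*$ can be chosen independently of $s\in[m/2,m]$.

Let $1\le r_1<r_3\le2$ and $r_2=(r_1+r_3)/2$. From (8), (9) and Young's inequality,

$$\int_{B_{r_2}}|\nabla^TG|^2\le\Big(\frac{(p-1)\sigma}s+\frac1{8C_*}\Big)I(r_3)+\frac C{(r_3-r_1)^2}.$$

Choose

$$\sigma=\min\Big\{\frac m2,\ \frac{m}{16(p-1)C_*}\Big\}.$$

Proposition 8 then gives $I(r_1)\le\frac12I(r_3)+C(r_3-r_1)^{-2}$. Iterating along the radii $2-\frac12(\frac34)^j$ yields $I(3/2)\le C$, independently of $t$. Apply (10) and let $t\to0$ to obtain $(E_s)$.

All constants are locally uniform in $p$, and $m=2$ at $p=3+\frac2{N-2}$. So $s=2$, that is $\gamma=p$, is admissible for $p$ in a neighbourhood of that value as well as below it. ∎

## 5. Proof of Theorem 3

In this section balls and the derivative $D$ are Euclidean. Say that a $C^1$ function $u$ has an *$s$-thin critical set* if, for every $\eta>0$, each compact set $Z\subset\{Du=0\}$ is covered by finitely many open balls $B_i$ of radii $r_i<\eta$ with

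$$\sum_i r_i^{n-2}\sup_{2B_i}|Du|^s<\eta .$$

This is a local property. For $s>0$, let $P(p,s)$ be the assertion that every $p$-harmonic function on an open subset of $\mathbb R^n$ has an $s$-thin critical set.

**Lemma 9.**

*(i) If $e_s\in L^1_{\rm loc}$ for all Euclidean $p$-harmonic functions, then $P(p,s)$ holds.*

*(ii) Suppose $P(p_0,s_0)$ holds. There is $\varepsilon\in(0,s_0)$ such that the following is true for $|p-p_0|\le\varepsilon$ and $s\ge s_0-\varepsilon$. Every $p$-harmonic function on a smooth weighted $n$-manifold has $e_s\in L^1_{\rm loc}$, and has an $s$-thin critical set in small normal charts. In particular, $P(p,s)$ holds.*

*Proof.* (i) Put $G=F^{s/2}\in W^{1,2}_{\rm loc}$. For balls centred at a critical point, (F2) gives a fixed $\theta\in(0,1)$ with $\sup_{B_{\theta r}}G\le\frac12\sup_{B_{2r}}G$. Apply Lemma 5 with $t\to0$ and $c=[G]_{B_{\theta r}}$. Together with the Poincaré inequality, this gives

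$$r^{n-2}\sup_{B_{2r}}F^s\le C\int_{B_{4r}}|DG|^2 .$$

Sum over a maximal $r$-separated subset of $Z$. The sum is at most $C$ times the integral of $|DG|^2$ over the $4r$-neighbourhood of $Z$. This tends to $0$ as $r\to0$, since $DG=0$ a.e. on $Z$.

(ii) Let $\mathcal C_\varepsilon$ consist of the functions $u$ on $B_2$ with $|Du|\le1$ that are $p$-harmonic for some smooth $g,h$ and some $p$ satisfying

$$\|g-I\|_{C^2}\le\varepsilon,\qquad\|Dh\|_{C^1}\le\varepsilon,\qquad|p-p_0|\le\varepsilon .$$

Put $s=s_0-\varepsilon$; larger exponents follow from this one. We claim that, for small $\varepsilon$ and every $u\in\mathcal C_\varepsilon$, the set $\overline{B_1}\cap\{|Du|\le\varepsilon\}$ is covered by finitely many balls $B_i=B_{r_i}(x_i)$ with

$$r_i\le\tfrac14,\qquad2B_i\subset B_2,\qquad\sum_i r_i^{n-2}M_i^s\le\tfrac12,\qquad M_i:=\sup_{2B_i}|Du|. \tag{22}$$

Otherwise take counterexamples $u_j$ with $\varepsilon_j\to0$ and $u_j(0)=0$. By (F2), a subsequence converges in $C^1_{\rm loc}(B_2)$ to a Euclidean $p_0$-harmonic function. Cover the critical set of the limit in $\overline{B_1}$ using $P(p_0,s_0)$ with $\eta=\frac14$. The same finite cover works for $u_j$ when $j$ is large. This contradiction proves the claim.

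Fix such an $\varepsilon$. If $M_i>0$, then $u(x_i+r_i\,\cdot)/(r_iM_i)$ again belongs to $\mathcal C_\varepsilon$. Iterating (22) gives covers of the critical set with sums at most $2^{-j}$ and radii at most $4^{-j}$. This proves thinness.

Next put

$$Q_t=\sup_{u\in\mathcal C_\varepsilon}\int_{B_1\cap\{|Du|>t\}}|Du|^{s-2}|D^2u|^2\,dx .$$

For $t>0$ this is finite, by (F2) and Schauder estimates. Since $M_i\le1$, rescaling and (22) give $Q_t\le Q_\varepsilon+\frac12Q_t$. Thus $Q_t\le2Q_\varepsilon$ for all $t>0$.

Finally, near any point of a smooth weighted manifold, dilating normal coordinates and multiplying $u$ by a constant puts it in $\mathcal C_\varepsilon$. The covariant and Euclidean Hessians differ by $O(|Du|)$. ∎

Define $s_*(n,p)=\inf\{s>0:P(p,s)\}$. By (11) and Lemma 9(i), $s_*(n,p)\le(p-1)\frac{n-2}{n-1}$. Lemma 9(ii) and (13) give the membership asserted in Theorem 3.

**Proof of (a).** The critical set of a nonconstant harmonic function has Hausdorff dimension at most $n-2$, by analyticity and Cauchy uniqueness. On balls meeting this set, $\sup_{2B_i}|Du|\le Cr_i$. Hence $P(2,s)$ holds for every $s>0$, and Lemma 9(ii) gives (a). ∎

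**Proof of (b).** For $n=2$ we have $s_*=0$. For $n\ge3$ we use [MWZ, Theorem 1.1]:

> For each $a>0$ there is $p_0(n,a)$ such that, for $p\ge p_0$, every entire $p$-harmonic function on $\mathbb R^n$ with $|u(x)|\le C(1+|x|^{1+a/(p-1)})$ is affine.

Fix such a $p$ and put $\alpha=a/(p-1)$. Let $Z$ be a compact set of critical points of a Euclidean $p$-harmonic function, and fix a small $r_0>0$. We claim that

$$\Theta(r)=\sup\Big\{\rho^{-\alpha}\sup_{B_\rho(x)}F:\ x\in Z,\ r\le\rho\le r_0\Big\}$$

stays bounded as $r\to0$. Otherwise choose pairs $(x_j,\rho_j)$ attaining at least half of $\Theta(1/j)$; necessarily $\rho_j\to0$. Rescaling at these pairs and using (F2) produces an entire $p$-harmonic function $U$ with

$$DU(0)=0,\qquad\sup_{B_1}|DU|=1,\qquad\sup_{B_R}|DU|\le2R^\alpha\quad(R\ge1).$$

This contradicts the quoted theorem.

Now cover $Z$ by $O(r^{-n})$ balls of radius $r$ centred on $Z$. The sum in the definition of thinness is $O(r^{\alpha s-2})$. Hence $s_*(n,p)\le2(p-1)/a$ for $p\ge p_0(n,a)$. Since $a$ is arbitrary, (b) follows. ∎

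## 6. Proof of Theorem 2

Now $n=N=3$ and $\mu=\mathrm{vol}$. Constants are locally uniform in $p$.

We use the following consequence of the generalized Margulis lemma [KW, Theorem 1]. There is an absolute $c_0\in(0,\frac12)$ such that, if $\mathrm{Ric}\ge-1$ and $r\le1$, the map $H_1(B_{2c_0r};\mathbb R)\to H_1(B_r;\mathbb R)$ has rank at most $3$.

**Lemma 10.** *Assume $\mathrm{Ric}\ge-1$, $r\le1$, $B_r\Subset\Omega$ and $F\le1$ on $B_r$. For a regular value $t$ of $u$, let $\mathcal N(t)$ be the number of components of $B_r\cap\{u=t\}$ that meet $B_{c_0r}$. Then, integrating over regular values,*

$$\int\mathcal N(t)\,dt\le C(p)\,r .$$

*Proof.* Write $B'=B_{2c_0r}$ and $B''=B_{c_0r}$. Only $t\in u(B'')$ matters. Let $\mathcal N'(t)$ be the number of components of $B'\setminus\{u=t\}$ that meet $B''$. We first show that

$$\mathcal N(t)\le3+\mathcal N'(t). \tag{23}$$

Each counted component $\Gamma_j$ is a properly embedded cooriented surface in $B_r$. It therefore defines a class in $H^1(B_r;\mathbb R)$ by intersection numbers. The resulting map $\mathbb R^{\mathcal N(t)}\to H^1(B';\mathbb R)$ has rank at most $3$.

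If $(a_j)$ is in its kernel, there is a locally constant function on $B'\setminus\{u=t\}$ that jumps by $a_j$ across $\Gamma_j$. The values of this function on the components meeting $B''$ determine all the $a_j$. So the kernel has dimension at most $\mathcal N'(t)$, which proves (23).

Rescale so that $B'$ has radius $1$ and $F\le1$. By symmetry, it suffices to count components $O$ of $B'\cap\{u>t\}$ that meet $B''$. Call $\sup_{O\cap B''}(u-t)\in(0,1]$ the *height* of $O$.

The function $z=(u-t)1_O$ is a $p$-subsolution on $B'$, with $0\le z\le2$. Suppose $\mathrm{vol}\,O\le\mathrm{vol}(B')/K$. By (F1), for $\rho=C_1K^{-1/3}$ with $C_1$ large,

$$\sup_{B_\rho(y)}z\le\tfrac12\sup_{B_{2\rho}(y)}z$$

whenever $y$ is within distance $1-2\rho$ of the centre. Iterating across $B'\setminus B''$ shows that the height of $O$ is at most $C\exp(-cK^{1/3})$. Consequently, a disjoint family of such components with heights greater than $\delta$ has at most $C(1+|\ln\delta|)^3$ members, even if their levels differ.

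Let $\mathcal N_\delta(t)$ count the components with height in $(\delta,2\delta]$. The components so counted at the levels $t+2j\delta$, $j\in\mathbb Z$, are pairwise disjoint. Indeed, if two at different levels met, the lower one would contain the higher one and would have height greater than $3\delta$. Therefore

$$\int_{u(B'')}\mathcal N_\delta(t)\,dt\le C\delta(1+|\ln\delta|)^3 .$$

Sum over $\delta=2^{-i}$, $i\ge1$, use (23), and scale back. ∎

**Proposition 11.** *Suppose that $e_1\in L^1_{\rm loc}(\Omega)$ and that the critical values of $u$ form a null set. Then*

$$\int_{B_r}e_1\le C(p)\,r\sup_{B_{2r}}F\qquad(\kappa r^2\le1,\ B_{2r}\Subset\Omega). \tag{24}$$

*Proof.* Normalize $r=1$ and $F\le1$ on $B_2$. Note that $\mathrm{vol}\,B_2\le C$. By [CC, Theorem 6.33], there is $\phi\in C_c^\infty(B_2)$ with $0\le\phi\le1$, $\phi=1$ on $B_1$ and $|\nabla\phi|+|\Delta\phi|\le C$. Bochner's formula gives $\|\nabla^2\phi\|_2\le C$. Fix $\varepsilon\in(0,1)$.

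Let $\Sigma=B_2\cap\{u=t\}$ for a regular value $t$. For almost every $a\in(0,1)$, the set $\Sigma\cap\{\phi\ge a\}$ is a compact surface with smooth boundary. Call one of its components *deep* if it meets $\{\phi>a+\varepsilon\}$.

Cover $\{\phi>\varepsilon\}$ by at most $C_\varepsilon$ balls $B_{c_0\rho}(x_i)$ centred in that set. Here $\rho=c\varepsilon$ is chosen so that $\phi$ oscillates by less than $\varepsilon$ on $B_\rho(x_i)$. Each deep component contains a component counted by Lemma 10 in one of the balls $B_\rho(x_i)$. So the number of deep components is at most a function $\mathcal D(t)$, independent of $a$, with $\int\mathcal D\,dt\le C_\varepsilon$.

Let $K_\Sigma$ be the Gauss curvature of $\Sigma$. By (6) and the Gauss equation,

$$S=\mathrm{Scal}-\mathrm{Ric}(\nu,\nu)-2K_\Sigma\ge-2-2K_\Sigma .$$

On deep components we use this bound and Gauss–Bonnet; each has Euler characteristic at most $2$. By the coarea formula on $\Sigma$, the geodesic curvature $k_g$ of the boundary satisfies

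$$\int_0^1\!\!\int_{\Sigma\cap\{\phi=a\}}|k_g|\,da\le\int_\Sigma|\nabla_\Sigma^2\phi|\le C\int_\Sigma\big(|\nabla^2\phi|+|\mathrm{II}|\big).$$

On the other components we use $S\ge-H^2-1$. A point $x$ lies in such a component only if $\phi(x)-\varepsilon\le a\le\phi(x)$. Integrating in $a$ therefore gives

$$\int_\Sigma S\phi\ge-8\pi\mathcal D(t)-\varepsilon\int_\Sigma H^2-C\int_\Sigma\big(1+|\nabla^2\phi|+|\mathrm{II}|\big).$$

Now integrate in $t$. Our assumptions ensure that almost every level is regular and that $FS$ is locally integrable on $\Omega$ (with value $0$ where $F=0$). The coarea formula and Young's inequality give

$$\int FS\phi\ge-C\varepsilon\int_{B_2}e_1-C_\varepsilon .$$

Use (9) with $s=1$, letting the truncation level tend to $0$. We obtain $\int F|\nabla f|^2\phi\le C\varepsilon\int_{B_2}e_1+C_\varepsilon$. Then (10) gives

$$\int_{B_1}e_1\le C\varepsilon\int_{B_2}e_1+C_\varepsilon. \tag{25}$$

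It remains to absorb the first term. Let $x_0$ be the centre of $B_2$, and put

$$Q=\sup\Big\{\int_{B_\rho(y)}e_1:\ d(y,x_0)+2\rho\le2\Big\}<\infty .$$

Each admissible ball $B_\rho(y)$ is covered by boundedly many balls of radius $\rho/4$ centred in it, and their doubles are admissible. The rescaled form of (25) gives $Q\le C\varepsilon Q+C_\varepsilon$. Choosing $\varepsilon$ small proves (24). ∎

**Proof of Theorem 2.** We remove the two extra assumptions by continuity in $p$. Let

$$\mathcal P=\{p\in(1,\infty):P(p,1)\text{ holds in }\mathbb R^3\}.$$

Section 5 shows that $2\in\mathcal P$ and that $\mathcal P$ is open.

Let $p\in\mathcal P$, and let $u$ be $p$-harmonic on a three-manifold. Lemma 9(ii) gives $e_1\in L^1_{\rm loc}$ and a $1$-thin critical set. Since $u(B_i)$ is an interval of length at most $2r_i\sup_{B_i}|Du|$, thinness implies that the critical values form a null set. Hence (24) holds for all $p\in\mathcal P$.

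To see that $\mathcal P$ is closed, let $p_j\in\mathcal P$ converge to $p\in(1,\infty)$. Let $u$ be $p$-harmonic near a closed Euclidean ball, and let $u_j$ be $p_j$-harmonic in that ball with the same boundary values. Radial barriers, (F2) and the comparison principle give $u_j\to u$ in $C^1_{\rm loc}$. The convergence is smooth where $Du\ne0$. By (24) and Fatou's lemma, $u$ satisfies $e_1\in L^1_{\rm loc}$. Lemma 9(i) gives $p\in\mathcal P$.

Thus $\mathcal P=(1,\infty)$, and (24) holds without the extra assumptions. It gives $(E_s)$ for all $s\ge1$, with $r^3$ in place of $\mu(B_r)$. The proof of Lemma 4 now yields, for $x\in B_r$,

$$\int_{B_{\varrho/4}(x)}|\nabla V_\gamma|^2\le C\varrho^{3}\varrho^{-s-2}\le\frac Cv\,\mathrm{vol}\big(B_{\varrho/4}(x)\big)\,\varrho^{-s-2}.$$

The covering argument in that proof gives (3) with constant $C/v$. For the last assertion take $\kappa=0$ and $\gamma=p$. By doubling, we may then take $v=c\,\mathrm{vol}(B_r)/r^3$. ∎
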